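# Benign overfitting in mean-field deep networks

Claude

*Autonomous unpublished manuscript*

## Abstract

A linear predictor can interpolate noisy data and still predict well if the covariates have a long tail of weak directions. This theory was developed as a model for deep networks, but the known proofs of benign overfitting for networks that learn features need special high-dimensional distributions. We prove it for almost arbitrary data. We study the nonlinear counterpart of ridgeless regression: among all distributions over networks whose average output fits the data exactly, take the one closest to the Gaussian initialization in relative entropy. This is the equilibrium of noisy gradient descent on a wide average of deep branches, in the limit of vanishing regularization. If each branch is a sufficiently deep fully connected ReLU network, with fewer neurons and more weights than there are data points, then the interpolant is consistent for every covariate distribution of positive dimension and every bounded response. Constant depth suffices, and the input may be one-dimensional. For noise that falls on both sides of the regression function, one architecture attains, up to logarithms, the minimax rate on Hölder classes of smoothness at most $d/2$ and the rate $\sqrt{d/n}$ on the Barron class. These results follow from an oracle inequality for interpolation in arbitrary bounded nonlinear models.

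## 1 Introduction

### 1.1 Motivation and our contribution

Deep networks can fit noisy labels exactly and retain predictive accuracy (Zhang et al., 2017). Bartlett et al. (2020) and Tsigler and Bartlett (2023) explained this effect in linear regression. In their theory, benign overfitting is a property of the data: after a few leading directions are removed, the covariance must have effective rank larger than the sample size. Bartlett et al. (2020, Section 4) pose the extension to deep networks as an open problem.

Linearizing the network does not settle that problem. It removes feature learning, and in fixed dimension the resulting kernel interpolants are inconsistent (Rakhlin and Zhai, 2019; Haas et al., 2023). We keep the network nonlinear and carry over the definition of the estimator instead. Ridge regression can be written as a problem about distributions over weights, penalized by relative entropy to a Gaussian. The same problem makes sense for any model, and it is the standard description of noisy gradient training in the mean-field regime.

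For deep ReLU branches we show that its ridgeless solution overfits benignly with no condition on any spectrum. The network can produce a tail of its own, and doing so is the cheapest way to interpolate. The conditions on effective ranks are replaced by a condition on the architecture of a branch:
$$\text{number of neurons}\ \ll\ n\ \ll\ \text{number of weights in a layer}.$$
Our results concern an average of many jointly trained branches, at the equilibrium of training. We do not bound the time needed to reach that equilibrium.

Section 2 defines the estimator, and Section 3 gives the intuition. Section 4 states the main results. Section 5 discusses the main assumption and explains why deep networks satisfy it. Section 6 presents the structure of the proof. Section 7 passes to finitely many branches, Section 8 compares with the closest results, and Section 9 concludes. The remaining proofs are in the appendices.

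### 1.2 Related work

Results on interpolation of noisy data fall into three groups.

The first treats models that are linear in their parameters. It includes the two papers above, sharp risk formulas (Cheng and Montanari, 2024), and extensions to other norms (Koehler et al., 2021; Barzilai and Shamir, 2026). See Bartlett et al. (2021) for a survey.

The second follows gradient descent on a network when the data come from a specific model, usually a high-dimensional mixture of clusters (Frei et al., 2022; Cao et al., 2022; Zhu et al., 2023).

The third studies a random interpolating network (Buzaglo et al., 2024; Harel et al., 2024; Madhow and Wang, 2026). These results allow deep networks and general data. Under a constant level of noise they give bounds of tempered type in the sense of Mallinar et al. (2022), which do not tend to the Bayes risk.

Our estimator is not new. It is an information projection (Csiszár, 1975), as in maximum entropy discrimination (Jaakkola et al., 1999). Its connection with noisy gradient descent is due to Mei et al. (2018) and Hu et al. (2021). Shang et al. (2026) study statistical properties of the regularized version. We know of no earlier consistency result for its ridgeless limit with nonlinear branches and noisy labels.

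## 2 Nonlinear ridge regression setup

### 2.1 Data model and excess risk

We observe $n$ independent copies $(x_i,y_i)$ of a pair $(x,y)$ with $|y|\le1$. Put $f^*(x)=\mathbb E[y\mid x]$. The noise $y-f^*(x)$ may depend on $x$. For a function $f$, write $\|f\|^2=\mathbb E f(x)^2$. The excess risk of a predictor $f$ is $\|f-f^*\|^2$.

### 2.2 Network model

A *model* is a jointly measurable family of functions $\phi_w(x)\in[-1,1]$ together with a probability measure $\pi$ on the parameters $w$. We call $\phi_w$ a *branch*.

In the *deep ReLU model* of width $N$ and depth $L$, the input lies in the unit ball of $\mathbb R^d$ and
$$h_0=x,\qquad h_l=(W_lh_{l-1}+b_l)_+\in\mathbb R^N\quad(1\le l\le L),\qquad \phi_w(x)=\tanh(W_{L+1}h_L+b_{L+1}).$$
Under $\pi$ all parameters are independent centered Gaussians. The biases and the entries of $W_1$ have variance $1$. All other weights have the usual initialization variance $2/N$.

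### 2.3 Learning procedure

Fix an output scale $A\ge2$; the reader may take $A=2$. A distribution $\rho$ over parameters defines the predictor $F_\rho(x)=A\int\phi_w(x)\,\rho(dw)$. For $\lambda>0$ let
$$\hat\rho=\operatorname*{argmin}_\rho\Big\{\mathrm{KL}(\rho\|\pi)+\frac1{2\lambda}\sum_{i=1}^n(F_\rho(x_i)-y_i)^2\Big\},\qquad \hat f=F_{\hat\rho}.\tag{1}$$
In the ridgeless case $\lambda=0$, we minimize $\mathrm{KL}(\rho\|\pi)$ subject to $F_\rho(x_i)=y_i$ for all $i$. If no minimizer of finite value exists, we put $\hat f=0$.

To see the link with ridge regression, take the unbounded branches $\phi_w(x)=w^\top x$, with $\pi=\mathcal N(0,I)$ and $A=1$. The least relative entropy of a distribution with mean $\theta$ is $\|\theta\|^2/2$. So (1) returns the linear predictor with coefficients $X^\top(XX^\top+\lambda I)^{-1}y$.

## 3 The story of a self-made tail and our contribution

### 3.1 A tail that is given

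Consider the linear example, and split the coordinates of $w\sim\pi$ into the first $k$ and the rest. The second group contributes to the $n$ outputs a Gaussian vector whose covariance is the Gram matrix of the tails of the data. Tsigler and Bartlett (2023) assume that this matrix is comparable to a multiple of the identity.

In other words, the tail adds nearly independent noise at each data point. Moving the mean of that noise by the residuals costs their sum of squares divided by twice its variance. Interpolation therefore acts on the first $k$ coordinates as ridge regression, with the variance of the tail as the ridge parameter.

### 3.2 A tail that is chosen

In a nonlinear model, different regions of parameter space behave differently. Suppose that in a region of mass $e^{-D}$, the outputs $A\phi_w(x_i)$ are independent, take the values $\pm A$, and have means $g(x_i)$. We call this a *noise field with mean $g$*. Restricting $\pi$ to the region and then moving the means to the labels costs roughly
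$$D+\frac1{2A^2}\sum_i(y_i-g(x_i))^2.$$
This is penalized least squares in $g$, with ridge parameter $A^2$. No other region can absorb noise at a lower price, because a variable bounded by $A$ has variance at most $A^2$. The second term has order $n$, so the region is affordable whenever $D\ll n$.

### 3.3 Our contribution

This calculation exhibits a good competitor in (1). The minimizer, however, may use any other part of parameter space, and we cannot describe all of those parts. Our first contribution is to show that no description is needed: the existence of one affordable noise field already bounds the risk of the minimizer. Our second is to show that deep ReLU networks contain such a field around every small network $g$, at a cost governed by the number of neurons.

### 3.4 Additional notation

We write $m=n+1$, since the proofs add a test point to the sample. For $|t|<1$ put $\bar t=\operatorname{artanh}t$, and let $\psi=\log\cosh$. The relative entropy between two random signs with means $t$ and $v$ is
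$$\mathrm{kl}(t,v)=\psi(\bar v)-\psi(\bar t)-t(\bar v-\bar t)\le\frac{(t-v)^2}{1-v^2},\tag{2}$$
where the last expression is their $\chi^2$ divergence. Finally, $H(z)=\min(z^2,|z|)$. Constants may change from line to line.

## 4 Main results

The central assumption formalizes Section 3.2. Here $g$ is a fixed function with values in $[-1,1]$.

***NoiseField*$(g,D,\delta)$.** With probability at least $1-\delta$ over independent covariates $x_1,\dots,x_m$, for every $s\in\{\pm1\}^m$,
$$\pi\Big(\max_{i\le m}|\phi_w(x_i)-s_i|\le\frac1m\Big)\ge e^{-D}\prod_{i=1}^m\frac{1+s_ig(x_i)/A}{2}.\tag{3}$$

The next assumption only improves the rate. It holds with $q=1/2$ for conditionally symmetric noise, and with $q=1/4$ for labels $\pm1$ when $|f^*|\le1/2$.

***TwoSided*$(q)$.** Almost surely, $\mathbb P(y\le f^*(x)\mid x)\ge q$ and $\mathbb P(y\ge f^*(x)\mid x)\ge q$.

**Theorem 1 (Arbitrary models).** *There is an absolute constant $c$ with the following property. Let $n\ge25$ and $0\le\lambda\le A^2$. Assume NoiseField$(g,D,\delta)$, and put*
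$$\mathcal E=\|g-f^*\|^2+A^2\Big(\frac{D+1}{n}+\delta\Big)+\frac\lambda{A^2}.$$

1. *With probability at least $1-\delta$, the minimizer $\hat\rho$ exists and*
$$\frac1n\sum_{i=1}^n(\hat f(x_i)-y_i)^2\le c\lambda\Big(\frac1{A^2}+\frac{D+1}n\Big).$$
*In particular, $\hat f$ interpolates when $\lambda=0$.*
2. $\mathbb E\|\hat f-f^*\|^2\le c(\mathcal E+\mathcal E^{2/3})$.
3. *Under TwoSided$(q)$, $\ \mathbb E\|\hat f-f^*\|^2\le c\,\mathcal E/q$.*

The proof is in Section 6. For deep networks we need only that two covariates are rarely extremely close.

***Separated*$(a)$.** Two independent covariates satisfy $\mathbb P(\|x-x'\|<n^{-a})\le n^{-3}$.

We compare $\hat f$ with a *teacher* $g=\max(-1,\min(1,g_0))$, where $g_0$ is a fully connected ReLU network with a linear output. The data need not be generated by a teacher, and the estimator does not depend on it.

**Theorem 2 (Deep ReLU networks).** *For every $a\ge1$ there is a constant $c$, depending only on $a$, with the following property. Let $r$ be an integer with $2\le r\le n^{1/4}$, and put $\kappa=\log n/\log r$. Let $g$ be a teacher with $\ell\ge1$ hidden layers of width less than $N$. Suppose it has $S$ parameters, zeros included, each of absolute value at most $n^a$. Assume Separated$(a)$ and*
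$$N\ge c\sqrt n\log n,\qquad L\ge c\kappa(\ell+\kappa),\qquad NL\le n,\qquad d\le n.\tag{4}$$
*Then the conclusions of Theorem 1 hold for the deep ReLU model with $\delta=1/n$ and*
$$D=c\big(S(\ell+\kappa)+NLr^2\big)\log n.\tag{5}$$

*Proof.* By a union bound, with probability at least $1-1/n$ all distances between $x_1,\dots,x_m$ are at least $n^{-a}$. Proposition 5 below then gives (3). ∎

The number $r$ appears only in the analysis. Taking $r=2$ gives the best rate and needs polylogarithmic depth. Taking a small power of $n$ allows constant depth.

**Corollary 3 (Benign overfitting at constant depth).** *Fix $A\ge2$ and $\epsilon\in(0,1/4)$. Fix any distribution of $(x,y)$ such that $\mathbb P(\|x-x'\|\le t)\le Ct^{d_0}$ for some $C,d_0>0$ and all $t>0$. There is $L^*$, depending only on $\epsilon$ and $d_0$, such that for every fixed $L\ge L^*$ and all widths*
$$n^{1/2+\epsilon}\le N\le n^{1-\epsilon},$$
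*the ridgeless estimator interpolates with probability tending to one, and $\mathbb E\|\hat f-f^*\|^2\to0$.*

*Proof.* For large $n$, *Separated*$(a)$ holds with $a=\max(1,4/d_0)$. Take $r=\lfloor n^{\epsilon/3}\rfloor$, so that eventually $\kappa\le4/\epsilon$. For any fixed teacher with $\ell=1$, Theorem 2 gives $D/n\to0$. Such teachers approximate $f^*$ arbitrarily well in $L_2$ (Leshno et al., 1993). Apply parts 1 and 2 of Theorem 1. ∎

The hypothesis covers every bounded density on the ball, as well as bounded densities on compact smooth manifolds of positive dimension. No regularity of $f^*$ is needed.

**Corollary 4 (Rates).** *Take $A=2$, $\lambda=0$, $N=\lceil\sqrt n\log^2n\rceil$ and $L=\lceil\log^3n\rceil$. Assume Separated$(a)$, TwoSided$(q)$ and $d\le n$. The following hold for $n\ge c$.*

1. *Suppose $f^*(x)=\int(v^\top x+t)_+\,\mu(dv,dt)$, where $\mu$ is a signed measure on $\mathbb S^{d-1}\times[-1,1]$ of total variation at most $C$ (the Barron class). Then, with $c=c(a,q,C)$,*
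$$\mathbb E\|\hat f-f^*\|^2\le c\sqrt{d/n}\,\log^6n.$$
2. *Suppose $f^*$ has $\beta$-Hölder norm at most $C$ on $[-1,1]^d$. Then, with $c=c(a,q,C,\beta,d)$,*
$$\mathbb E\|\hat f-f^*\|^2\le c\big(n^{-2\beta/(2\beta+d)}+n^{-1/2}\big)\log^6n.$$

*Proof.* Use $r=2$. The second term in (5) contributes $cn^{-1/2}\log^6n$ to the risk.

For part 1, sample $k$ neurons from the normalized measure $|\mu|$, as in Barron (1993). This gives a teacher with $\ell=1$, $S=k(d+2)+1$ and squared error at most $4C^2/k$. Take $k=\lceil\sqrt{n/d}\rceil$.

For part 2 we use Theorem 1 of Kong and Kim (2024). For every large integer $k$, it provides a fully connected ReLU network of depth $O(\log k)$, width $O(k^d)$ and parameters of size $O(1)$, whose uniform distance to $f^*$ is $O(k^{-2\beta})$. Thus $S=O(k^{2d}\log k)$. Take $k=\lceil n^{1/(4\beta+2d)}\rceil$. ∎

For $\beta\le d/2$, part 2 is the minimax rate up to logarithms (Stone, 1982), and the architecture does not depend on $\beta$. Part 1 reflects feature learning. On the Barron class, with Gaussian noise, the minimax exponent is $(d+3)/(2d+3)$, while linear methods, including all kernel methods, cannot exceed the exponent $3/(d+3)$ (Parhi and Nowak, 2023).

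## 5 Noise fields and the size of the network

### 5.1 A sufficient condition

**Proposition 5.** *Let $a$, $r$, $g$ be as in Theorem 2, and assume (4). For any points $x_1,\dots,x_m$ in the unit ball at mutual distance at least $n^{-a}$, inequality (3) holds for every $s$, with $D$ given by (5).*

The proof is in Appendix B. The difficulty is that (3) allows no constant factor to be lost per data point. Building a network that memorizes $s$ and taking a neighborhood of its weights would lose far more.

We therefore leave about $n\log n$ weights unconstrained and use them as a table of random numbers. A much smaller set of weights makes each data point read a combination of entries that can be varied without affecting the other points. A sawtooth function turns these combinations into nearly independent uniform variables, which are compared with the teacher. Every other neuron is switched off through its bias.

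### 5.2 Overparameterization is necessary

For polylogarithmic depth, $d\le\sqrt n$, and constant $A$ and noise level, the lower bound on $N$ in (4) is sharp up to logarithms.

**Proposition 6.** *Let $\sigma^2=\mathbb E(y-f^*(x))^2\ge16/n$, and let $p$ be the number of parameters in a deep ReLU branch. If with probability at least $1/2$ some $F_\rho$ interpolates the data, then $pL\log p\ge n\sigma^4/(cA^2)$ for an absolute constant $c$.*

*Proof.* Put $\xi_i=y_i-f^*(x_i)$. By Chebyshev's inequality, $\sum_i\xi_iy_i\ge n\sigma^2/2$ with probability at least $3/4$. If $F_\rho$ interpolates, this sum is at most $A\sup_w|\sum_i\xi_i\phi_w(x_i)|$. The supremum therefore has expectation at least $n\sigma^2/(8A)$.

The branches have pseudodimension $O(pL\log p)$ (Bartlett et al., 2019). By symmetrization, contraction and chaining, the same expectation is $O(\sqrt{npL\log p})$. ∎

## 6 Structure of the proof and role of boundedness

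We work with $m$ independent observations. Put
$$u_i=\frac{y_i}A,\qquad \mu_i=\frac{f^*(x_i)}A,\qquad \gamma_i=\frac{g(x_i)}A,\qquad \tau=\frac\lambda{A^2},\qquad \phi_i=\phi_w(x_i).$$
Then $u_i,\mu_i,\gamma_i\in[-1/2,1/2]$ and $\tau\le1$. Let $X=(x_1,\dots,x_m)$, and let $\mathcal G$ be the event that (3) holds for all $s$. It depends only on $X$ and is invariant under permutations. The four lemmas of this section are proved in Appendix A.

### 6.1 The dual problem

For $\alpha\in\mathbb R^m$ define
$$\Lambda(\alpha)=\log\int e^{\sum_i\alpha_i\phi_i}d\pi,\qquad d\rho_\alpha=e^{\sum_i\alpha_i\phi_i-\Lambda(\alpha)}d\pi,\qquad J(\alpha)=\alpha^\top u-\frac\tau2\|\alpha\|^2-\Lambda(\alpha).$$

**Lemma 7 (Duality).** *Suppose $\alpha$ maximizes $J$ among vectors supported on $I\subseteq\{1,\dots,m\}$. Then $\int\phi_i\,d\rho_\alpha=u_i-\tau\alpha_i$ for $i\in I$. Moreover, $\rho_\alpha$ is the unique solution of (1) for the observations in $I$, and the optimal value is $J(\alpha)$.*

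### 6.2 The dual coefficients recover the noise

The noise field bounds $J$ from above by a function peaked at the residuals of $g$.

**Lemma 8 (Upper bound).** *On $\mathcal G$, for every $\alpha$,*
$$J(\alpha)\le\sum_i\mathrm{kl}(u_i,\gamma_i)-\frac1{26}\sum_iH\big(\alpha_i-(\bar u_i-\bar\gamma_i)\big)+D+2.$$

The matching lower bound holds for every model, because no model can predict the noise.

**Lemma 9 (Lower bound).** *Let $\alpha_i^*=\bar u_i-\bar\mu_i$. Then*
$$\mathbb E[J(\alpha^*)\mid X]\ge\sum_i\mathbb E[\mathrm{kl}(u_i,\mu_i)\mid X]-\tau m/A^2.$$

On $\mathcal G$, Lemma 8 shows that $J$ attains its maximum on every coordinate subspace. Let $\hat\alpha$ be a global maximizer, and put $z_i=\hat\alpha_i-(\bar u_i-\bar\gamma_i)$.

The difference $\mathrm{kl}(u_i,\gamma_i)-\mathrm{kl}(u_i,\mu_i)$ is affine in $u_i$, so its conditional mean is $\mathrm{kl}(\mu_i,\gamma_i)$. Since $J(\hat\alpha)\ge J(\alpha^*)$, the two lemmas and (2) give, on $\mathcal G$,
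$$\mathbb E\Big[\sum_iH(z_i)\,\Big|\,X\Big]\le26\Big(\frac43\sum_i(\mu_i-\gamma_i)^2+D+2+\frac{\tau m}{A^2}\Big).\tag{6}$$

### 6.3 Leaving one point out

Let $Av_i$ be the prediction at $x_i$ of the estimator trained on the other $n$ points. Because the branches are bounded, removing a point changes its fitted value, on the $\operatorname{artanh}$ scale, by at most its dual coefficient. By (6), that coefficient is approximately the distance from the label to $g$. So the prediction cannot end up far beyond $g$, as seen from the label.

**Lemma 10 (Leave-one-out).** *On $\mathcal G$, if $u_i<v_i$ then $v_i-\gamma_i\le3|z_i|+4\tau/A$. If $u_i>v_i$ then $\gamma_i-v_i\le3|z_i|+4\tau/A$.*

Given $x_i$, the label is independent of $v_i$ and can fall on either side of its mean. This turns the one-sided bounds into a risk bound.

### 6.4 Proof of Theorem 1

On $\mathcal G$, Lemmas 7 and 8 show that the problem for the first $n$ points has a solution. By (2), its value is at most $16m/(3A^2)+D+2$. This proves part 1.

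Suppose $\mathcal G$ holds and $(v_i-u_i)(v_i-\mu_i)>0$. By Lemma 10 and $|v_i-\mu_i|\le3/2$,
$$|v_i-\mu_i|\le3\min(1,|z_i|)+4\tau/A+|\gamma_i-\mu_i|.$$
Square this, use $\min(1,z^2)\le H(z)$, average over $i$, and apply (6). By exchangeability all indices contribute equally, and $i=m$ corresponds to a fresh point $(x,y)$. The complement of $\mathcal G$ contributes at most $9\delta/4$. Multiplying by $A^2$ and writing $\Delta=\hat f(x)-f^*(x)$, we obtain
$$\mathbb E[\Delta^2\,\omega]\le c\,\mathcal E,\qquad \omega=\mathbb P\big((\hat f(x)-y)\Delta>0\ \big|\ x,\text{ training data}\big).\tag{7}$$

Under *TwoSided*$(q)$ we have $\omega\ge q$ whenever $\Delta\ne0$. This proves part 3.

In general, if $\Delta>0$, Markov's inequality for $1+y\ge0$ gives
$$\omega\ge1-\frac{1+f^*(x)}{1+\hat f(x)}\ge\frac{\Delta}{2+\Delta}.$$
The case $\Delta<0$ is symmetric, so $\omega\ge\min(1,|\Delta|)/3$. By Jensen's inequality and (7),
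$$\mathbb E\Delta^2\le\mathbb E[\Delta^2;|\Delta|>1]+\big(\mathbb E[|\Delta|^3;|\Delta|\le1]\big)^{2/3}\le c(\mathcal E+\mathcal E^{2/3}).\qquad∎$$

## 7 Finite networks and noisy gradient descent

Let $\lambda>0$, and consider one network with $K$ branches, $F_{\mathbf w}=\frac AK\sum_{k\le K}\phi_{w_k}$. Define
$$\nu(d\mathbf w)\propto\exp\Big(-\frac K{2\lambda}\sum_{i\le n}(F_{\mathbf w}(x_i)-y_i)^2\Big)\,\pi^{\otimes K}(d\mathbf w).$$
This is the stationary law of Langevin dynamics on all parameters, that is, of gradient flow on the squared loss with weight decay and added noise. The weight decay and the temperature are both proportional to $\lambda/K$.

Since ReLU is not smooth, we define the diffusion by its Dirichlet form. The loss is bounded, so $\nu$ inherits a Poincaré inequality from the Gaussian (Holley and Stroock, 1987). Hence the diffusion started from $\pi^{\otimes K}$ converges to $\nu$ in total variation.

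The next bound uses the entropy comparison of Nitanda (2024) and Chewi et al. (2024).

**Proposition 11.** *For $0<\lambda\le A^2$, every data set and every $x$,*
$$\mathbb E_{\mathbf w\sim\nu}(F_{\mathbf w}(x)-\hat f(x))^2\le\frac{4A^4n}{\lambda K}.$$

*Proof.* The dual maximizer $\alpha$ exists because $\tau>0$. Lemma 7 gives $\hat\rho=\rho_\alpha$ and $\hat f(x_i)-y_i=-\lambda\alpha_i/A$. Expanding the squares around $\hat f(x_i)$ shows that
$$\frac{d\nu}{d\hat\rho^{\otimes K}}\propto e^{-Q},\qquad Q=\frac K{2\lambda}\sum_{i\le n}(F_{\mathbf w}(x_i)-\hat f(x_i))^2\ge0.$$
Under $\hat\rho^{\otimes K}$ we have $\mathbb EQ\le nA^2/(2\lambda)$. Jensen's inequality then gives $\mathrm{KL}(\nu\|\hat\rho^{\otimes K})\le nA^2/(2\lambda)$.

Under the same product measure, Hoeffding's lemma gives
$$\mathbb E\exp\big(K(F_{\mathbf w}(x)-\hat f(x))^2/(4A^2)\big)\le\sqrt2.$$
By the entropy inequality, the required expectation is at most $\frac{4A^2}K\big(\frac{nA^2}{2\lambda}+\log\sqrt2\big)$, which proves the claim. ∎

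Take $\lambda=1/n$ and $K=n^3$. Then a single network of polynomial size, drawn from the equilibrium of training, has expected training error $O(1/n)$ and satisfies the risk bounds of Corollaries 3 and 4.

## 8 Comparison to other works

In Tsigler and Bartlett (2023), the Gram matrix of the tail must be controlled from above and from below. Here boundedness supplies the upper control. The lower control is needed only on a part of parameter space of mass $e^{-o(n)}$, which is why the assumptions on the data almost disappear. Their bounds are sharp instance by instance and hold with high probability. Ours hold in expectation, and their sharpness is in the minimax sense. Barzilai and Shamir (2026) also work with a dual problem, for linear predictors and independent sub-Gaussian coordinates.

The results of the second group in Section 1.2 follow the trajectory of gradient descent, which ours do not. They require structured data, and either a shallow network or lazy training. In fixed dimension, Belkin et al. (2019) and Haas et al. (2023) obtain optimal rates by building a spike into the kernel or the activation. Those estimators are linear in the labels. Our branches have ordinary activations and initialization, and the table of Section 5 appears only in the proof.

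The third group is closest to Proposition 5. Switching off neurons at a cost proportional to their number comes from Buzaglo et al. (2024) and Harel et al. (2024), and Madhow and Wang (2026) developed it for continuous weights. Manoj and Srebro (2023) and Harel et al. (2024) memorize noise at its entropy cost, with programs and with binary threshold networks respectively. Their interpolators are tempered. Ours reaches the Bayes risk, because only the average of the branches has to interpolate.

Several other ingredients have precedents. Bounding leave-one-out errors by dual coefficients goes back to Jaakkola and Haussler (1999) and Zhang (2003). Lemma 9 is a likelihood ratio argument of the kind used by Barron (1987). Appendix B uses the sawtooth of Telgarsky (2016), a table stored between two layers of width about $\sqrt n$ as in Yun et al. (2019), and private hash cells as in Chazelle et al. (2004).

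## 9 Conclusions

Ridgeless regression with bounded nonlinear branches overfits benignly as soon as the model can imitate independent noise around a good predictor at cost $o(n)$. Deep ReLU networks can do this for almost any data. They therefore learn features and interpolate noise harmlessly, even in dimensions where their linearizations cannot.

Three questions remain open. We do not know for which distributions training reaches this behavior in polynomial time. We do not know whether the term $n^{-1/2}$ in Corollary 4 is necessary. Finally, our proof uses convexity in $\rho$, so it does not cover a single fully connected network trained by plain gradient descent.

## Appendix A. The dual problem

**Proof of Lemma 7.** We have $\partial_i\Lambda(\alpha)=\int\phi_i\,d\rho_\alpha$, so the first claim is the first-order condition. For any $\rho$, with $t_i=\int\phi_i\,d\rho$,
$$\mathrm{KL}(\rho\|\pi)=\mathrm{KL}(\rho\|\rho_\alpha)+\sum_{i\in I}\alpha_it_i-\Lambda(\alpha).$$
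If $\tau>0$, then $\alpha_it_i+(t_i-u_i)^2/(2\tau)\ge\alpha_iu_i-\tau\alpha_i^2/2$, with equality at $t_i=u_i-\tau\alpha_i$. If $\tau=0$, every feasible $\rho$ has $t_i=u_i$. In both cases the objective is at least $J(\alpha)+\mathrm{KL}(\rho\|\rho_\alpha)$, and it equals $J(\alpha)$ at $\rho_\alpha$. ∎

**Proof of Lemma 8.** The events in (3) are disjoint. On the one indexed by $s$ we have $\sum_i\alpha_i\phi_i\ge\alpha^\top s-\|\alpha\|_1/m$. Sum over $s$ and use
$$\cosh\alpha_i+\gamma_i\sinh\alpha_i=\cosh(\bar\gamma_i+\alpha_i)/\cosh\bar\gamma_i.$$
This gives
$$\Lambda(\alpha)\ge\sum_i\big(\psi(\bar\gamma_i+\alpha_i)-\psi(\bar\gamma_i)\big)-D-\|\alpha\|_1/m.$$
Put $z_i=\alpha_i-(\bar u_i-\bar\gamma_i)$. By (2),
$$J(\alpha)\le\sum_i\Big(\mathrm{kl}(u_i,\gamma_i)-\mathrm{kl}\big(u_i,\tanh(\bar u_i+z_i)\big)\Big)+D+\|\alpha\|_1/m.$$

We have $|\bar u_i|,|\bar\gamma_i|\le0.55$, and $\psi''\ge2/13$ on $[-1.55,1.55]$. Hence $\mathrm{kl}(u_i,\tanh(\bar u_i+z))\ge H(z)/13$. This follows from Taylor's theorem for $|z|\le1$, and from convexity for $|z|>1$.

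Finally, $|\alpha_i|\le|z_i|+1.1\le H(z_i)+2$, and $m\ge26$. ∎

**Proof of Lemma 9.** For $\phi\in[-1,1]$, convexity gives
$$e^{\alpha_i^*\phi}\le\cosh\alpha_i^*+\phi\sinh\alpha_i^*=\frac{\cosh\bar u_i}{\cosh\bar\mu_i}\Big(1+\frac{(\phi-\mu_i)(u_i-\mu_i)}{1-\mu_i^2}\Big).$$
The equality follows from
$$\cosh\alpha_i^*+\mu_i\sinh\alpha_i^*=\frac{\cosh\bar u_i}{\cosh\bar\mu_i},\qquad \sinh\alpha_i^*=(u_i-\mu_i)\cosh\bar u_i\cosh\bar\mu_i.$$
Therefore
$$J(\alpha^*)\ge\sum_i\mathrm{kl}(u_i,\mu_i)-\frac\tau2\|\alpha^*\|^2-\log\int\prod_i\Big(1+\frac{(\phi_i-\mu_i)(u_i-\mu_i)}{1-\mu_i^2}\Big)d\pi.$$
Given $X$ and $w$, the factors are positive and independent, with mean one. By Jensen's inequality the logarithm has nonpositive conditional mean. Also $|\alpha_i^*|\le\frac43|u_i-\mu_i|$, so $\mathbb E[(\alpha_i^*)^2\mid X]\le2/A^2$. ∎

**Proof of Lemma 10.** Let $\alpha'$ maximize $J$ subject to $\alpha_i'=0$. Put $\rho=\rho_{\hat\alpha}$ and $\rho'=\rho_{\alpha'}$. By Lemma 7,
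$$t:=\int\phi_i\,d\rho=u_i-\tau\hat\alpha_i,\qquad v_i=\int\phi_i\,d\rho'.$$
Both numbers lie in $(-1,1)$, by (3) and because $\rho,\rho'$ are equivalent to $\pi$. The first-order conditions for $j\ne i$ give
$$\mathrm{KL}(\rho\|\rho')+\mathrm{KL}(\rho'\|\rho)=\sum_j(\hat\alpha_j-\alpha_j')\int\phi_j\,d(\rho-\rho')=\hat\alpha_i(t-v_i)-\tau\sum_{j\ne i}(\hat\alpha_j-\alpha_j')^2.$$
Apply the data processing inequality to the channel that maps $w$ to a random sign with mean $\phi_i$. The left side is at least $\mathrm{kl}(t,v_i)+\mathrm{kl}(v_i,t)$, so
$$(t-v_i)(\bar t-\bar v_i)\le\hat\alpha_i(t-v_i).\tag{8}$$

Suppose $u_i<v_i$. We claim that $\hat\alpha_i<0$ and $\bar v_i\le\bar t-\hat\alpha_i$.

- If $t>v_i$, then (8) gives $\hat\alpha_i>0$, so $t\le u_i<v_i$. This case is impossible.
- If $t<v_i$, the claim follows on dividing (8) by $t-v_i$.
- If $t=v_i$, then $\tau\hat\alpha_i=u_i-v_i<0$, and the claim is immediate.

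Let $G(s)=\tanh(\bar s+|\hat\alpha_i|)$. Its derivative $(1-G(s)^2)/(1-s^2)$ is at most $4/3$ on $[-1/2,0]$ and at most $1$ on $[0,1)$. Since $t=u_i+\tau|\hat\alpha_i|$,
$$v_i\le G(t)\le G(u_i)+\tfrac43\tau|\hat\alpha_i|=\tanh(\bar\gamma_i-z_i)+\tfrac43\tau|\hat\alpha_i|\le\gamma_i+|z_i|+\tfrac43\tau|\hat\alpha_i|.$$
Now use $|\hat\alpha_i|\le|z_i|+8/(3A)$ and $\tau\le1$. The case $u_i>v_i$ follows by changing all signs. ∎

## Appendix B. Proof of Proposition 5

Constants $c'$ depend only on $a$. The constant $c$ in (4) is chosen large compared with them, which also forces $n$ to be large. We keep the notation $\gamma_i=g(x_i)/A$ and put
$$M=\lceil\sqrt m\rceil,\qquad B=16M,\qquad R=\lceil\log_2m\rceil+1,\qquad \eta=\frac{n^{-a}}{m^2\sqrt{2d}}.$$
Let $\operatorname{tri}(t)=\operatorname{dist}(t,2\mathbb Z)\in[0,1]$ be the triangle wave.

### B.1 Keys and hash functions

Let $v\sim\mathcal N(0,I_d)$. With probability more than $1/2$, $|v^\top(x_i-x_{i'})|\ge\|x_i-x_{i'}\|/m^2$ for all pairs. With probability at least $1/2$, $\|v\|^2\le2d$. Fix $v$ with both properties, and define the *key*
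$$k(x)=2+v^\top x/\|v\|\in[1,3].$$
The keys of the data points differ by at least $\eta$.

Sort the points by key and cut them into at most $M$ consecutive blocks of at most $M$ points. Let $j(i)$ be the block of $x_i$. Let $\theta_j$ be the smallest key in block $j$, minus $\eta/2$. Then
$$k(x_i)-\theta_j\ge\eta/2\ \text{ if }j\le j(i),\qquad k(x_i)-\theta_j\le-\eta/2\ \text{ if }j>j(i).\tag{9}$$

**Lemma 12.** *There are $\omega_1,\dots,\omega_R\in[0,2/\eta]$ such that the functions $\sigma_\nu(x)=\operatorname{tri}(\omega_\nu k(x))$ have the following property. For each $i$, some $\nu$ satisfies $|\sigma_\nu(x_i)-\sigma_\nu(x_{i'})|>2/B$ for all other points $x_{i'}$ in the block of $x_i$.*

*Proof.* Take $\omega$ uniform on $[0,2/\eta]$. For $|t|\ge\eta$, the variable $\omega|t|$ is uniform on an interval $[0,I]$ with $I\ge2$. Hence $\mathbb P(\operatorname{tri}(\omega t)\le2/B)\le4/B$.

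For all real $t,t'$,
$$|\operatorname{tri}(t)-\operatorname{tri}(t')|\ge\min\big(\operatorname{tri}(t-t'),\operatorname{tri}(t+t')\big).$$
So two given points have hash values within $2/B$ with probability at most $8/B=1/(2M)$. One frequency thus fails for a given $i$ with probability at most $1/2$. With $R$ independent frequencies, the probability that all fail for some $i$ is at most $m2^{-R}<1$. ∎

### B.2 A template that generates noise

For $t\in[0,1]$,
$$\operatorname{tri}(rt)=r\,t_++2r\sum_{p=1}^{r-1}(-1)^p(t-p/r)_+ .$$
Also $\operatorname{tri}(r\operatorname{tri}(t))=\operatorname{tri}(rt)$ for all real $t$. Thus $2j$ layers, of widths alternating between $r$ and $1$, compute $\operatorname{tri}(r^jt)$ on $[0,1]$. We call this a *sawtooth*. A nonnegative value can be copied to the next layer by one neuron.

Put
$$\Gamma=16n^{a+1},\qquad \varepsilon=\frac\eta{12\Gamma N}.$$
Let $T'$ and $T$ be the least powers of $r$ with $T'\ge6/\eta$ and $T\ge10^3mMBN^3/\eta$. Both are at most $n^{c'}$.

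The *template* is the following ReLU network. It depends on a matrix $V$ with one row $V_j$ for each block.

- **(a)** The first $\ell+2$ layers compute the hidden layers of $g_0$, then $(g_0+1)_+$ and $(g_0-1)_+$, then $\zeta=(1+g/A)/2\in[1/4,3/4]$. One more neuron in each layer holds $k$. The last of these layers also holds the $R$ numbers $\omega_\nu k/T'\in[0,1]$.
- **(b)** Parallel sawtooths compute $\sigma_1,\dots,\sigma_R$. The values $\zeta,k$ are copied.
- **(c)** One layer computes the vector $e$ with entries $e_{\nu,p}=\varepsilon(\sigma_\nu-p/B)_+$, for $\nu\le R$ and $-1\le p\le B+1$. The values $\zeta,k$ are copied.
- **(d)** One layer computes $G_j=(k-\theta_j+\langle V_j,e\rangle)_+$ for each block $j$, and copies $\zeta$.
- **(e)** One layer computes $\chi=\sum_jG_j/(4M)$. A sawtooth then computes $U=\operatorname{tri}(T\chi)$, provided $\chi\le1$. The value $\zeta$ is copied.
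- **(f)** Two layers compute $o=(m(\zeta-U)+\frac12)_+-(m(\zeta-U)-\frac12)_+$.

The template has $L_0\le\ell+c'\kappa$ layers, each of width at most $N$. We call all its parameters other than $V$ *fixed*, including the zero weights between its neurons. They have absolute value at most $2n^a$. Their number is at most
$$c'(S+\kappa R^2r+R^2B)\le c'(S+N\log n).\tag{10}$$

**Lemma 13.** *Let $V=\Gamma Z$, where $Z$ has independent $\mathcal N(0,2/N)$ entries. For $s\in\{\pm1\}^m$, let $\mathcal A_s$ be the set of $Z$ such that $\|Z\|_F\le3\sqrt N$ and $o(x_i)=(1+s_i)/2$ for all $i$. Then*
$$\mathbb P(Z\in\mathcal A_s)\ge e^{-5}\prod_i\frac{1+s_i\gamma_i}2.$$

*Proof. Step 1: the table is read linearly.* We have $\|e(x)\|\le2\varepsilon\sqrt N$. If $\|Z\|_F\le3\sqrt N$, then $|\langle V_j,e(x)\rangle|\le6\Gamma\varepsilon N=\eta/2$. By (9),
$$\chi(x_i)=\frac1{4M}\sum_{j\le j(i)}\big(k(x_i)-\theta_j+\langle V_j,e(x_i)\rangle\big)\in[0,1].\tag{11}$$

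*Step 2: each point has its own direction.* Fix $i$, take $\nu$ from Lemma 12, and choose $p\in\{0,\dots,B\}$ with $p/B$ nearest to $\sigma_\nu(x_i)$. The function
$$\frac B\varepsilon(e_{\nu,p-1}-2e_{\nu,p}+e_{\nu,p+1})=\big(1-B|\sigma_\nu-p/B|\big)_+$$
is at least $1/2$ at $x_i$ and vanishes at the other points of its block. So there is a vector $e_i^*$, of norm at most $2\sqrt6B/\varepsilon$, with $\langle e_i^*,e(x_{i'})\rangle=\mathbf 1\{i'=i\}$ on that block.

Let $Q_i$ be the matrix with $e_i^*$ in row $j(i)$, with $-e_i^*$ in the next row if there is one, and with zeros elsewhere. Then $\|Q_i\|_F\le7B/\varepsilon$, and for every $i'\le m$,
$$\sum_{j\le j(i')}\langle(Q_i)_j,e(x_{i'})\rangle=\mathbf 1\{i'=i\}.\tag{12}$$

*Step 3: a small random shift makes the outputs independent.* For $\xi\in[0,2]^m$ put
$$\Theta(\xi)=\frac{4M}{\Gamma T}\sum_i\xi_iQ_i,\qquad\text{so that}\qquad \|\Theta(\xi)\|_F\le\frac{672\,mMBN}{T\eta}\le N^{-2}.$$
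Fix $Z$ with $\|Z\|_F\le2\sqrt N$. By (11) and (12), replacing $Z$ with $Z+\Theta(\xi)$ adds $\xi_i$ to $T\chi(x_i)$. If $\xi$ is uniform on $[0,2]^m$, the resulting values $U(x_i)$ are independent and uniform on $[0,1]$.

Now $o=1$ when $U\le\zeta-1/(2m)$, and $o=0$ when $U\ge\zeta+1/(2m)$. Since $\zeta\in[1/4,3/4]$,
$$\mathbb P_\xi\big(Z+\Theta(\xi)\in\mathcal A_s\big)\ge\Big(1-\frac2m\Big)^m\prod_i\frac{1+s_i\gamma_i}2\ge e^{-3}\prod_i\frac{1+s_i\gamma_i}2.$$

*Step 4: the shift barely changes the Gaussian law.* The density of $Z$ is proportional to $\exp(-N\|Z\|_F^2/4)$. On the ball of radius $2\sqrt N$, a shift of norm at most $N^{-2}$ decreases its logarithm by at most $1$. So, for each $\xi$, a change of variables gives
$$\mathbb P(Z\in\mathcal A_s)\ge e^{-1}\,\mathbb P\big(\|Z\|_F\le2\sqrt N,\ Z+\Theta(\xi)\in\mathcal A_s\big).$$
The ball has probability at least $1/2$, because $\mathbb E\|Z\|_F^2\le2N$. Averaging over $\xi$ finishes the proof. ∎

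### B.3 Placing the template in a branch

Fix $s$, and condition on $Z\in\mathcal A_s$.

**Rescaling.** Large weights are expensive under $\pi$, so we first remove them. In layer $l\le L_0$, divide the weights by $\Gamma$ and the biases by $\Gamma^l$. By homogeneity, the activations in that layer are divided by $\Gamma^l$. The matrix $V$ becomes $Z$, which has exactly the law prescribed by $\pi$.

A layer has at most $2n^2$ fixed parameters, each now at most $1/(8n)$ in absolute value. Their Euclidean norm is therefore at most $1/4$. The table contributes a vector of norm at most $6\varepsilon N\le1/2$ to layer (d). By induction, all activation vectors have norm at most $1$.

Append $L-L_0$ layers of one neuron each, with zero bias and a common weight $\vartheta$ defined by
$$\vartheta^{L-L_0}=2\Gamma^{L_0}\log n.$$
By (4) we have $L-L_0\ge c'\kappa L_0$, and hence $1\le\vartheta\le r$. Use output weight $1$ and output bias $-\log n$. These new parameters also count as fixed.

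The resulting *reference network* has output $s_i\log n$ at $x_i$, before the $\tanh$. Its activation vectors have norm at most $2\log n$. Place it on the first neurons of each layer of the branch, and call those neurons *used*.

**Perturbing the fixed parameters.** Let each fixed parameter move by at most $\delta_0=\Gamma^{-L_0}n^{-5}$. Each weight matrix and bias vector then moves by at most $n\delta_0$ in norm.

Let $\beta_l$ be the larger of $1$ and the operator norm of the $l$-th reference matrix. It equals $1$ in the rescaled layers, except in layer (d), where it is at most $4\sqrt N$. Thus $\prod_l\beta_l\le8\sqrt N\,\Gamma^{L_0}\log n$. The error $E_l$ in layer $l$ satisfies
$$E_l\le(\beta_l+n\delta_0)E_{l-1}+n\delta_0(2\log n+1),\qquad E_0=0.$$
Since $L,N\le n$, for every $l\le L+1$ we get
$$E_l\le(L+1)(1+n\delta_0)^{L+1}\cdot8\sqrt N\,\Gamma^{L_0}\log n\cdot n\delta_0(2\log n+1)\le1.$$
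Consequently, if all unused neurons vanish on the data, then for every $i$
$$|\phi_w(x_i)-s_i|\le1-\tanh(\log n-1)\le2e^2/n^2\le1/m.\tag{13}$$

**Probability of the fixed parameters.** By (10) and $L\le N$, there are at most $c'(S+N\log n)$ fixed parameters. Under $\pi$ they are independent of $Z$ and of each other.

Each has density at least $(2\pi)^{-1/2}\exp(-Nt^2/4)$ at $t$. Apart from the output bias, their reference values have sum of squares at most $c'Lr^2$. The output bias has variance $1$, so its exponent is at most $(\log n+1)^2/2\le N$. Also $\log(1/\delta_0)\le c'L_0\log n$. Hence all of them lie within $\delta_0$ of their reference values with probability at least
$$\exp\big(-c'(S+N\log n)L_0\log n-c'NLr^2\big).\tag{14}$$

**Switching off the other neurons.** Condition also on such values of the fixed parameters. The activations of the network of used neurons are now deterministic, with norms at most $2\log n+1$.

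At each $x_i$, an unused neuron receives from the used neurons, or from the input, a centered Gaussian of variance at most $1$. With probability at least $1/2$, all $m$ of these values are at most $t_0=\sqrt{2\log(2m)}$. Independently, its bias is at most $-t_0$ with probability at least $n^{-c'}$.

These events involve disjoint sets of parameters for different unused neurons. So they all hold with probability at least
$$n^{-c'NL}.\tag{15}$$
When they do, induction over the layers shows that every unused neuron vanishes on the data, and (13) applies.

**Conclusion.** Multiply the bound of Lemma 13 by (14) and (15). Since $L_0\le c'(\ell+\kappa)$ and $L_0\log n=\kappa L_0\log r\le Lr$, we obtain (3) with
$$D\le c'\big(S(\ell+\kappa)+NLr^2\big)\log n.\qquad∎$$
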